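# A short proof of Yaskov's characterization of the Marchenko–Pastur law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaskov proved that weak concentration of quadratic forms implies the Marchenko–Pastur law for every proportional compression of a sample covariance matrix, and that the converse holds for isotropic vectors. We derive both directions from one real identity, in about a page and a half. The main simplification is in the converse. Isotropy fixes the mean of the squared norm, so a lower bound on the norm is enough, and the resolvent supplies one immediately. The method also gives a finite-sample converse that uses the Stieltjes transform at a single point.

## 1. Introduction

### The theorem

For each $p$, let $x_p$ be a random vector in $\mathbb R^p$. It is *isotropic* if $\mathbb E\,x_px_p^\top=I$. Let $p=p(n)$ satisfy $p/n\to\rho\in(0,\infty)$, let $x_{p1},\dots,x_{pn}$ be independent copies of $x_p$, and put
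$$\widehat\Sigma_n=\frac1n\sum_{k=1}^n x_{pk}x_{pk}^\top .$$
The samples for different $n$ are defined on one probability space, with arbitrary dependence between them.

We write $\mu_S$ for the empirical spectral distribution of a symmetric matrix $S$, $\preceq$ for the positive semidefinite order, $|v|$ for the Euclidean norm, and $u_+=\max(u,0)$. The Marchenko–Pastur law [3] with parameter $c>0$ is
$$d\mu_c=(1-1/c)_+\,d\delta_0+\frac{\sqrt{(b-\lambda)(\lambda-a)}}{2\pi c\lambda}\,\mathbf 1_{[a,b]}(\lambda)\,d\lambda,\qquad a,b=(1\mp\sqrt c)^2 .$$

Consider the following two properties.

**(A1)** $(x_p^\top A_px_p-\operatorname{tr}A_p)/p\to0$ in probability for every deterministic sequence of real positive semidefinite $p\times p$ matrices $A_p$ with bounded spectral norms.

**(MP)** Whenever $q=q(n)\le p$ satisfies $q/n\to c>0$, and $C=C_n$ are deterministic $q\times p$ matrices with $CC^\top=I_q$, we have $\mu_{C\widehat\Sigma_nC^\top}\to\mu_c$ weakly, almost surely.

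As in the proof in [7], the null set in (MP) may depend on the sequence $(C_n)$.

**Theorem 1** (Yaskov [7, Theorem 3.3]).

*(a) (A1) implies (MP). No moment assumption is needed.*

*(b) If the vectors $x_{p(n)}$ are isotropic and (MP) holds, then (A1) holds along $p=p(n)$. In fact,*
$$\sup_{0\preceq A\preceq I}\ \frac1p\,\mathbb E\,\big|x_p^\top Ax_p-\operatorname{tr}A\big|\longrightarrow0 .$$

### Previous proofs

*Sufficiency.* Under $L^2$ forms of (A1), the Marchenko–Pastur law is due to Bai and Zhou [2] and to Pajor and Pastur [5]. In [7], part (a) is obtained by Lindeberg replacement from the Gaussian case. The shortest proof I know is Yaskov's note [8]. It uses complex resolvents, a five-part lemma of resolvent bounds, the form of (A1) for complex matrices, and the selection of a root of a complex quadratic equation.

*Necessity.* The proof in [7] has four stages.

1. It compares a leave-one-out identity with its Gaussian counterpart.
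2. It uses a lemma on near-equality in the conditional Jensen inequality to show that a resolvent quadratic form concentrates.
3. It passes from this form to the squared norm. This takes a slowly growing spectral parameter, a splitting of the spectrum of $\widehat\Sigma_n$, and two error estimates.
4. It treats projections of all ranks by subsequences, upgrades convergence in probability to $L^1$ convergence, and takes convex combinations.

The journal paper [9] characterizes the law for the uncompressed matrix through certain quadratic forms, and also shows that the norm concentrates. I know it through its abstract and the account in [10], so my step-by-step comparison is with [7] and [8].

Xie [6] recently proved a more general characterization, which allows a random radius and needs compressions of only one proportional rank. Its converse uses log-determinants, angular symmetrization, spectral trimming and a Gaussian comparison.

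### What is new

The contribution is a shorter and more elementary proof of the whole of Theorem 1.

- **Stage 3 becomes one inequality.** This is the main point. We do not approximate the resolvent $H$ by a multiple of the identity. We use only $H\preceq I/t$, which bounds the norm from below. Since the mean of the squared norm is known, the lower bound already gives concentration in $L^1$.
- **Stages 1 and 2 become one line of algebra.** We centre at the deterministic Marchenko–Pastur value. No Gaussian matrix or conditional Jensen lemma is needed.
- **Stage 4 uses one projection for each $n$.** The $L^1$ bound is applied to an extremal projection of rank $\lceil p/2\rceil$. There are no subsequences or case distinctions.
- **Part (a) uses the same real identity.** This is the argument of [8] moved to the negative axis. There the complex estimates and complex test matrices are unnecessary, and monotonicity replaces root selection.

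Theorem 2 in Section 4, which is not needed for Theorem 1, also appears to be new.

Several ingredients are borrowed. The leave-one-out identity is classical. Its use at real points, together with the strict concavity of $u/(1+u)$, comes from [7]. The observation that one rank suffices, because of the shape of the convex hull of the projections of that rank, appears in [6]. Controlling an $L^1$ deviation by one of its sides is the device behind Scheffé's lemma. No result of [6]–[10] is used below, and the Marchenko–Pastur theorem is not assumed even for Gaussian matrices.

## 2. Three textbook facts

Put $f(u)=u/(1+u)$. On $[0,\infty)$ this function is increasing, bounded and Lipschitz.

**(F1) The transform of $\mu_c$** (cf. [1, Lemma 3.11]). For $c,t>0$, the number $s=c\int(\lambda+t)^{-1}d\mu_c(\lambda)$ satisfies
$$f(s)+ts=c .$$

**(F2) Continuity theorem.** Let $\nu_n,\nu$ be probability measures on $[0,\infty)$. If $\int(\lambda+t)^{-1}d\nu_n\to\int(\lambda+t)^{-1}d\nu$ for every rational $t>0$, then $\nu_n\to\nu$ weakly.

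**(F3) Bounded differences** [4]. Let $T$ be a function of $n$ independent random vectors that changes by at most $d$ when any one of them is changed. Then $\mathbb P(|T-\mathbb ET|>\varepsilon)\le2\exp\big(-2\varepsilon^2/(nd^2)\big)$.

None of these facts concerns random matrices. The first two are verified in the appendix.

## 3. Proof of Theorem 1

### 3.1. The identity

Take $q,c,C$ as in (MP), fix $t>0$, and let $s$ be as in (F1). Put
$$v_k=\frac{Cx_{pk}}{\sqrt n},\qquad v=v_n,\qquad S=C\widehat\Sigma_nC^\top=\sum_{k=1}^nv_kv_k^\top ,$$
$$G=(S+tI)^{-1},\qquad H=(S-vv^\top+tI)^{-1},$$
$$Q=v^\top Hv,\qquad T=\frac1n\operatorname{tr}G=\frac qn\int\frac{d\mu_S(\lambda)}{\lambda+t}.$$
The matrix $H$ is independent of $x_{pn}$, and $0\preceq H\preceq I/t$. The Sherman–Morrison formula $G=H-Hvv^\top H/(1+Q)$ gives
$$v^\top Gv=f(Q),\qquad 0\le\operatorname{tr}H-\operatorname{tr}G=\frac{v^\top H^2v}{1+Q}\le\frac1t. \tag{1}$$
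Now $q=\operatorname{tr}\big(G(S+tI)\big)=\sum_k v_k^\top Gv_k+tnT$, and the $n$ summands have the same distribution. Hence
$$\boxed{\ \mathbb Ef(Q)+t\,\mathbb ET=q/n.\ } \tag{2}$$
Both directions come from comparing (2) with (F1).

### 3.2. Sufficiency

By (1) and symmetry, changing one $v_k$ changes $T$ by at most $1/(tn)$. So (F3) and the Borel–Cantelli lemma give
$$T-\mathbb ET\to0\quad\text{almost surely.} \tag{3}$$

Applying (A1) to a sequence of near-maximizers shows that, for every $\varepsilon>0$,
$$\sup_{0\preceq A\preceq I}\mathbb P\big(|x_p^\top Ax_p-\operatorname{tr}A|>\varepsilon p\big)\to0 .$$
Condition on $H$ and take $A=tC^\top HC$. This gives $Q-\frac1n\operatorname{tr}H\to0$ in probability. By (1) and (3), $Q-\mathbb ET\to0$ in probability.

Since $f$ is bounded and Lipschitz, (2) now yields
$$f(\mathbb ET)+t\,\mathbb ET\longrightarrow c=f(s)+ts .$$
The function $u\mapsto f(u)+tu$ has slope at least $t$ on $[0,\infty)$, so $\mathbb ET\to s$. By (3), almost surely $T\to s$ for all rational $t>0$ simultaneously. By (F2), $\mu_S\to\mu_c$ weakly, almost surely. This proves (a).

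### 3.3. Necessity

Assume isotropy and (MP).

**Step 1: the norm of $Cx_p$ concentrates.** By (MP) and bounded convergence, $\mathbb ET\to s$. Then (2) and (F1) give $\mathbb Ef(Q)\to f(s)$. Isotropy gives $\mathbb E\,vv^\top=I/n$, so $\mathbb EQ=\frac1n\mathbb E\operatorname{tr}H\to s$ by (1).

Since $f(Q)-f(s)=\dfrac{Q-s}{(1+Q)(1+s)}$, we have
$$\mathbb E\,\frac{(Q-s)^2}{1+Q}=(\mathbb EQ-s)-(1+s)^2\big(\mathbb Ef(Q)-f(s)\big). \tag{4}$$
The right side tends to $0$, and the left side is at least $\mathbb E(s-Q)_+^2/(1+s)$. Hence $\mathbb E(s-Q)_+\to0$.

Now use $\mathbb E|v|^2=q/n$ and $|v|^2\ge tQ$:
$$\mathbb E\Big||v|^2-\frac qn\Big|=2\,\mathbb E\Big(\frac qn-|v|^2\Big)_+\le2\Big|\frac qn-ts\Big|+2t\,\mathbb E(s-Q)_+ .$$
By (F1), the right side tends to $2f(s)\le2s\le2c/t$. The left side does not depend on $t$, and $t$ is arbitrary. Therefore, for every sequence $C$ as in (MP),
$$\mathbb E\,\big||Cx_p|^2-q\big|=o(n). \tag{5}$$

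**Step 2: one projection controls all quadratic forms.** We may assume $p\ge2$. Take $q=\lceil p/2\rceil$, so that $\frac12\le\frac qp\le\frac23$ and $q/n\to\rho/2$. The function
$$D(A)=\mathbb E\,|x_p^\top Ax_p-\operatorname{tr}A|$$
is a seminorm on symmetric $p\times p$ matrices. It therefore attains its maximum over the compact convex set
$$K=\{B:\ 0\preceq B\preceq I,\ \operatorname{tr}B=q\}$$
at an extreme point $P$.

This $P$ is a projection of rank $q$. Otherwise, since its trace is an integer, it would have two eigenvalues in $(0,1)$, and moving them by $\pm(\varepsilon,-\varepsilon)$ would contradict extremality. So $P=C^\top C$ for a deterministic $C$ with $CC^\top=I_q$, and (5) gives $D(P)=o(n)$.

Let $0\preceq A\preceq I$ and $\alpha=\operatorname{tr}A/p\in[0,1]$. The matrices $B_0=\frac qpI$ and $B_1=B_0+\frac13(A-\alpha I)$ both lie in $K$, and
$$A=3B_1-(3-\alpha p/q)\,B_0,\qquad 0\le\alpha p/q\le2 .$$
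Hence
$$\sup_{0\preceq A\preceq I}D(A)\le6\,D(P). \tag{6}$$
The right side is $o(p)$. Rescaling and Markov's inequality give (A1) along $p=p(n)$. This proves (b). $\qquad\blacksquare$

## 4. A by-product: one spectral statistic suffices

Step 1 used arbitrarily large $t$. With a little more work, $t=1$ is enough and the bound is explicit. Xie [6] has a different finite-sample converse, based on capped logarithmic test functions.

**Theorem 2.** *Let $p\ge2$ and $n\ge1$, and let $x_p$ be isotropic. Put $q=\lceil p/2\rceil$, $c=q/n$ and*
$$\Delta=\sup_{CC^\top=I_q}\ \frac1n\,\mathbb E\operatorname{tr}\big(C\widehat\Sigma_nC^\top+I\big)^{-1}-c\int\frac{d\mu_c(\lambda)}{\lambda+1}.$$
*Then $\Delta\ge-1/(2n)$, and*
$$\sup_{0\preceq A\preceq I}\ \frac1n\,\mathbb E\,|x_p^\top Ax_p-\operatorname{tr}A|\le27\,(1+c)^{3/2}\sqrt{\Delta+1/n}.$$

*Proof.* Use the notation of Section 3.1 with $t=1$, $c=q/n$, and the matrix $C$ from Step 2. Let $V$ be the left side of (4), and put $\kappa=1+(1+s)^2$. Since $0\le s\le c$, we have $2\le\kappa\le2(1+c)^2$.

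By (2) and (F1), $f(s)-\mathbb Ef(Q)=\mathbb ET-s\le\Delta$. By (1), $\mathbb EQ-s\le\Delta+1/n$. So (4) gives $0\le V\le\kappa\Delta+1/n$. It follows that $\Delta\ge-1/(2n)$ and
$$V+1/n\le2(1+c)^2(\Delta+1/n). \tag{7}$$

Put $M=\mathbb EH$ and $\beta=c/s=1+\frac1{1+s}\le2$. By exchangeability, $I=\mathbb EG+n\,\mathbb E[Gvv^\top]$. Also $Gv=Hv/(1+Q)$, and $M=n\,\mathbb E[Hvv^\top]$ by independence and isotropy. Therefore
$$I-\beta M=\mathbb E(G-H)+n\,\mathbb E\Big[\frac{s-Q}{(1+Q)(1+s)}\,Hvv^\top\Big].$$
Let $\|\cdot\|_1$ be the trace norm. We have $\|G-H\|_1\le1$ by (1), and $\|Hvv^\top\|_1=|Hv|\,|v|\le\sqrt Q\,|v|$. By the Cauchy–Schwarz inequality,
$$\|I-\beta M\|_1\le1+n\,\mathbb E\,\frac{|v|\,|Q-s|}{\sqrt{1+Q}}\le1+n\sqrt{cV}.$$

Since $\mathbb E(Q\mid v)=v^\top Mv$, we can write
$$|v|^2-c=v^\top(I-\beta M)v+\beta\,\mathbb E(Q-s\mid v).$$
For the first term, diagonalization and isotropy give $\mathbb E|v^\top Bv|\le\|B\|_1/n$ for every deterministic symmetric $B$. For the second, $\mathbb E|Q-s|\le\sqrt{V\,\mathbb E(1+Q)}\le\sqrt{(1+c)V}$. Thus
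$$\frac{D(P)}n=\mathbb E\big||v|^2-c\big|\le\frac1n+3\sqrt{(1+c)V}\le\sqrt{10(1+c)(V+1/n)}.$$
Combine this with (6), (7) and $6\sqrt{20}<27$. $\qquad\blacksquare$

## Appendix: verification of (F1) and (F2)

**(F1).** Put $u=c-ts$ and $w=1+c+t$. The substitution $\lambda=1+c+y$ gives the usual semicircle integral:
$$u=c\int\frac{\lambda\,d\mu_c(\lambda)}{\lambda+t}=\frac1{2\pi}\int_{-2\sqrt c}^{2\sqrt c}\frac{\sqrt{4c-y^2}}{w+y}\,dy=\frac{w-\sqrt{w^2-4c}}2 .$$
So $u^2-wu+c=0$, that is, $(c-u)(1-u)=tu$. Since $c-u=ts$, this says $s(1-u)=u$, or $u=f(s)$.

**(F2).** Let $g_t(\lambda)=1/(\lambda+t)$. For $r\ne t$ we have $g_tg_r=(g_t-g_r)/(r-t)$, and $g_tg_r\to g_t^2$ uniformly as $r\to t$. So the closed linear span of the $g_t$ with rational $t>0$ is a subalgebra of $C_0[0,\infty)$. It separates points and vanishes nowhere, so it is all of $C_0[0,\infty)$ by the Stone–Weierstrass theorem. Hence $\nu_n\to\nu$ vaguely. The convergence is weak because $\nu$ is a probability measure.
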